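# Proof of flat-band Bose-Einstein condensation from the overlaps of compact localized states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosons with on-site repulsion in an isolated flat band, without the Bogoliubov approximation. For bands spanned by orthonormal compact localized states, we prove that a sign condition on the overlaps of these states implies Bose-Einstein condensation of the projected model at large filling, uniformly in the system size. This holds at zero temperature in $d\ge2$ dimensions and at nonzero temperature for $d\ge3$. In explicit models built from triangles of nonzero area, the zero-temperature condensate fraction is $1-O(1/\rho)$ at $\rho$ particles per site. The same family shows that neither the geometric criterion obtained from Bogoliubov theory nor a nonzero condensate quantum distance is sufficient or necessary for condensation.

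## I. Introduction

A single particle in a flat band does not propagate, so any long-range phase coherence between bosons in such a band must come from their interaction. Condensation of this kind has been predicted in the kagome lattice [1,2]. Within Bogoliubov theory, its depletion and superfluid weight have been related to quantum geometry [3,4]. Recent work has also considered nematic transitions [5] and the competition with pair superfluidity [6].

Huhtinen [7] gave a real-space criterion based on compact localized states (CLSs). A uniform-density condensate $|\varphi_0\rangle$ has additional Bogoliubov zero modes if the band contains both $\Xi|\varphi_0\rangle$ and $\Xi^\dagger|\varphi_0\rangle$, with $\Xi$ diagonal and not proportional to the identity. Such states are absent when $|\varphi_0\rangle$ is represented by a framework of triangles with nonzero area, which makes these frameworks good candidates for condensation. This is a necessary condition within an expansion that presupposes a condensate. It leaves open whether the interacting system condenses.

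Exact results for flat-band bosons mostly concern low fillings, where the particles occupy disjoint CLSs [8]. Katsura et al. [9] found flat-band models with an explicit ground state and conjectured condensation for $d\ge3$, with a proof only on a tree. Outside flat bands, condensation has been proved for half-filled hard-core bosons by reflection positivity [10], and recently for the dilute continuum gas [11]. Both proofs use the single-particle kinetic energy.

In this work, we prove condensation in the thermodynamic limit for a class of flat bands specified by finitely many CLS overlaps. To our knowledge, this is the first such proof for a flat band on a finite-dimensional lattice. Like Ref. [11], we average over random routes that rarely meet before taking a second moment. The routes originate in Refs. [12,13], and the averaging appears in Refs. [14]. The obstacle specific to a flat band is that an added particle cannot follow a route through empty cells. We therefore move clusters of two and of three particles, and recover single-particle coherence by combining the two results.

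## II. Interacting bosons on an isolated flat band

Consider the Bose-Hubbard model with interaction $\frac U2\sum_j\hat n_j(\hat n_j-1)$, $U>0$, and chemical potential $\mu$. Sites are labeled $j$, and unit cells $x\in(\mathbb Z/L\mathbb Z)^d$. There are $N_c=L^d$ cells and $N=N_bN_c$ sites.

We assume that the lowest band is flat and isolated, with energy $\varepsilon_0$, and is spanned by orthonormal translates $|\nu_x\rangle$ of one CLS. We take $L$ large compared with the size of this CLS. Let $a_x$ annihilate a boson in $|\nu_x\rangle$, and let $n_x=a_x^\dagger a_x$.

When the band gap is sent to infinity, the model reduces to its projection on the flat band [1]. In units $U=k_B=1$,

$$
H=\frac12\sum_jB_j^{\dagger2}B_j^2-\rho\sum_xn_x
=\frac12\sum_{x,y,x',y'}V_{xy,x'y'}\,a_x^\dagger a_y^\dagger a_{x'}a_{y'}-\rho\sum_xn_x .\tag{1}
$$

Here $B_j=\sum_x\nu_x(j)a_x$, $\rho=(\mu-\varepsilon_0)/U$, and

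$$
V_{xy,x'y'}=\sum_j\nu_x(j)^*\nu_y(j)^*\nu_{x'}(j)\nu_{y'}(j).\tag{2}
$$

On flat-band states, $B_j$ acts as the annihilation operator of site $j$. We impose two conditions on the overlaps:

* **(S)** $V_{xy,x'y'}$ is real and $\le0$ whenever the unordered pairs $\{x,y\}$ and $\{x',y'\}$ differ.
* **(M)** $V_{xy,yy}<0$ for every ordered pair of nearest neighbors $x,y$.

Condition (S) makes the off-diagonal elements of $H$ nonpositive in the occupation basis. Condition (M) lets a particle hop with the help of a second one. There is no one-body hopping in Eq. (1).

We write $\langle\cdot\rangle$ for the Gibbs state of $H$ at temperature $T$. By $T=0$ we mean the limit $T\to0$ at fixed $L$. The candidate condensate is $|\varphi_0\rangle=N_c^{-1/2}\sum_x|\nu_x\rangle$. The total, condensed and excited particle numbers per site are

$$
n_{\rm tot}=\frac{\langle n_x\rangle}{N_b},\qquad
n_0=\frac1{NN_c}\sum_{x,y}\langle a_x^\dagger a_y\rangle,\qquad
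n_{\rm ex}=n_{\rm tot}-n_0 .
$$

Throughout, $c$ and $C$ denote positive constants that depend only on $d$ and the CLS. They may change from line to line.

**Theorem.** *Assume (S) and (M). There are constants $c,C,\rho_0$ such that the following holds for all $\rho\ge\rho_0$, uniformly in $L$, if either*

$$
d\ge2,\ \ T=0,\qquad\text{or}\qquad d\ge3,\ \ T\le c\rho^2/\ln\rho .
$$

*(a) For all cells $x,y$,*

$$
c\rho\le\langle a_x^\dagger a_y\rangle\le C\rho .\tag{3}
$$

*In particular, the condensate fraction $n_0/n_{\rm tot}$ is at least $c/C$.*

*(b) Suppose also that $|\varphi_0\rangle$ has uniform density, and that each CLS occupies a site on which all the others vanish. Then $n_{\rm tot}=\rho+O(\sqrt{\rho+T\ln\rho})$ and*

$$
n_{\rm ex}\le C\left(1+\frac{T\ln\rho}{\rho}\right).\tag{4}
$$

At $T=0$, the number of excited particles per site in case (b) is therefore bounded independently of both the filling and the volume.

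## III. Mobile clusters and flat-band condensation

Let $v_x$ raise $n_x$ by one with unit amplitude, so that $a_x^\dagger=v_x\sqrt{n_x+1}$. The $v_x$ are commuting isometries. We use the seminorm $\|O\|^2=\langle O^\dagger O\rangle$ and set $\epsilon=1/\rho+T/\rho^2$. In the supplemental material we prove that, under the assumptions of the theorem and for some constant $\eta>0$,

$$
\langle n_x^2\rangle\le C\rho^2,\qquad {\rm Prob}(n_x<\eta\rho)\le C\epsilon,\tag{5}
$$

$$
\|v_x^k-v_y^k\|^2\le C\epsilon\qquad\text{for }k=2,3\text{ and all }x,y.\tag{6}
$$

Equation (6) is the central estimate. By (M), a cluster of $k\ge2$ particles can cross any bond, one particle at a time, whatever the other occupations are. At large filling, these few hops are hard to distinguish from the many that already occur in imaginary time. A cluster sent from $x$ to $y$ along a sufficiently random route then costs little, however far apart the endpoints are.

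To pass to single particles, we use the identity

$$
v_x^2(v_x-v_y)=(v_x^3-v_y^3)-v_y(v_x^2-v_y^2).
$$

Multiplication from the left by an isometry preserves the seminorm. Equation (6) and the triangle inequality thus give

$$
\|v_x-v_y\|^2\le C\epsilon .\tag{7}
$$

**Proof of (a).** By (S), the Gibbs density matrix $\Gamma$ has nonnegative entries in the occupation basis. Let $e_x$ be the configuration with one particle at $x$. For $x\ne y$,

$$
\langle a_x^\dagger a_y\rangle=\sum_n\sqrt{(n_x+1)(n_y+1)}\;\Gamma(n+e_y,n+e_x).
$$

Without the square root, this sum equals $\langle v_xv_y^\dagger\rangle=1-\frac12\|v_x-v_y\|^2$. By the Cauchy-Schwarz inequality and Eq. (5), the terms with $n_x+1<\eta\rho$ or $n_y+1<\eta\rho$ contribute at most $C\sqrt\epsilon$ to the latter sum. Hence

$$
\langle a_x^\dagger a_y\rangle\ge\eta\rho\,(1-C\sqrt\epsilon)\ge\eta\rho/2
$$

for large $\rho$. The upper bound and the case $x=y$ follow from $|\langle a_x^\dagger a_y\rangle|\le\langle n_x\rangle\le C\rho$. ∎

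**Proof of (b).** We have $n_{\rm ex}=(2NN_c)^{-1}\sum_{x,y}\|a_x-a_y\|^2$ and $\|a_x-a_y\|\le\|a_x^\dagger-a_y^\dagger\|$. With $\bar n=N_b\rho$,

$$
\|a_x^\dagger-\sqrt{\bar n}\,v_x\|^2=\big\langle(\sqrt{n_x+1}-\sqrt{\bar n})^2\big\rangle\le\big\langle(n_x+1-\bar n)^2\big\rangle/\bar n .
$$

Combining this with Eq. (7) gives, so far using only (S) and (M),

$$
n_{\rm ex}\le C\left(1+\frac T\rho+\frac{\langle(n_x-\bar n)^2\rangle}{\rho}\right).\tag{8}
$$

Up to a constant, the energy of a flat-band state is the expectation of $\frac12\sum_j(\hat n_j-\rho-\frac12)^2$. We compare the Gibbs state with the coherent state $a_x=\sqrt{\bar n}$. Since $|\varphi_0\rangle$ has uniform density, every $\hat n_j$ is Poissonian with mean $\rho$ in this trial state.

The entropy of one mode is at most $1+\ln(1+\langle n_x\rangle)$, so the Gibbs entropy is at most $CN_c\ln\rho$. The variational principle and translation invariance then give

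$$
\big\langle(\hat n_j-\rho-\tfrac12)^2\big\rangle\le C(\rho+T\ln\rho).\tag{9}
$$

On a site occupied only by $|\nu_x\rangle$, we have $B_j=a_x/\sqrt{N_b}$ up to a phase. After normal ordering, the left side of Eq. (9) becomes

$$
\big\langle(n_x/N_b-\rho-\tfrac12)^2\big\rangle+(N_b^{-1}-N_b^{-2})\langle n_x\rangle .
$$

Therefore $\langle(n_x-\bar n)^2\rangle\le C(\rho+T\ln\rho)$. This gives the stated value of $n_{\rm tot}$, and Eq. (4) follows from Eq. (8). ∎

## IV. Decorated lattice with flat-band condensation

As in Ref. [7], we design the CLSs first. Place four sites on every bond of the hypercubic lattice and $n_v\in\{0,1\}$ sites on every vertex, so that $N_b=n_v+4d$. The state $\sqrt{N_b}\,|\nu_x\rangle$ has amplitude $1$ on its own vertex site, if there is one. Its amplitudes on the four sites of an adjacent bond are $\zeta_j$ if the bond leaves $x$ in a positive direction, and $\zeta_j^*$ otherwise, where

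$$
\zeta_{1,2}=\tfrac12\big(1\pm i\sqrt{1+\lambda}\big),\qquad
\zeta_{3,4}=\tfrac12\big(1\pm i\sqrt{1-\lambda}\big),\qquad0\le\lambda<1 .\tag{10}
$$

Since $\sum_j\zeta_j^2=0$ and $\sum_j|\zeta_j|^2=2$, these CLSs are orthonormal. They span the lowest band of the finite-range hopping matrix $\varepsilon_0+\Delta(1-\sum_x|\nu_x\rangle\langle\nu_x|)$ with $\Delta>0$. Since $\zeta_j+\zeta_j^*=1$, the state $|\varphi_0\rangle$ has uniform density.

Only nearest neighbors overlap. The off-diagonal overlaps are

$$
N_b^2V_{xy,yy}=\sum_j|\zeta_j|^2\zeta_j^2=-\frac{\lambda^2}4,\qquad
N_b^2V_{xx,yy}=\sum_j\zeta_j^4=\frac{\lambda^2}4-1 .\tag{11}
$$

Conditions (S) and (M) thus hold for every $\lambda>0$. For $n_v=1$, both parts of the theorem apply, and $n_0/n_{\rm tot}\ge1-C/\rho$ at $T=0$ in every dimension $d\ge2$.

These models have the triangular structure proposed in Ref. [7]. In a state $\sqrt{N_b}\sum_x\psi_x|\nu_x\rangle$, each bond amplitude $\zeta_j\psi_x+\zeta_j^*\psi_y$ closes a triangle with the sides $\zeta_j\psi_x$ and $\zeta_j^*\psi_y$. For $|\varphi_0\rangle$, all these triangles are isosceles and have nonzero area.

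## V. Relationship to the framework criterion and the quantum distance

Taking the real and imaginary parts of $\Xi$ reduces the criterion of Ref. [7] to the absence of flat-band states $R|\varphi_0\rangle$ with $R$ real, diagonal and not proportional to the identity.

The condensate quantum distance [3,7] is $D(\mathbf q)=\sqrt{1-|\delta(\mathbf q)|^2}$. For our models,

$$
\delta(\mathbf q)=\frac1{N_b}\Big[n_v+\sum_{l=1}^d\sum_{j=1}^4(\zeta_j+\zeta_j^*e^{iq_l})(\zeta_j+\zeta_j^*e^{-iq_l})\Big]
=\frac{n_v+4\sum_l\cos q_l}{n_v+4d}.\tag{12}
$$

The Bogoliubov approximation to Eq. (1) is $\rho\sum_{\mathbf q\neq0}[a_{\mathbf q}^\dagger a_{\mathbf q}+\frac12\delta(\mathbf q)(a_{\mathbf q}^\dagger a_{-\mathbf q}^\dagger+{\rm h.c.})]$. It does not depend on $\lambda$.

**The criteria are not sufficient.** Let $n_v=1$. Then $D(\mathbf q)>0$ for all $\mathbf q\ne0$. In a flat-band state $R|\varphi_0\rangle$, the vertex sites force every $\psi_x$ to be real. Reality of $\zeta_j\psi_x+\zeta_j^*\psi_y$ then forces $\psi_x=\psi_y$. Both criteria are therefore met for every $\lambda$.

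At $\lambda=0$, however, Eq. (11) shows that particles move only in pairs. Every parity $(-1)^{n_x}$ is conserved, as in other caged lattices [15]. Hence $\langle a_x^\dagger a_y\rangle=0$ for $x\ne y$, and no mode holds more than a fraction $1/N_c$ of the particles. Two flat-band models with the same Bogoliubov Hamiltonian can thus have condensate fractions $0$ and $1-O(1/\rho)$.

**The criteria are not necessary.** Let $n_v=0$ and $\lambda>0$, with $L$ even. The coefficients $\psi_x=i(-1)^{x_1+\dots+x_d}$ give real, nonconstant bond amplitudes, so a state $R|\varphi_0\rangle$ exists. Moreover, $D(\pi,\dots,\pi)=0$, and the Bogoliubov depletion, proportional to $\sum_{\mathbf q\ne0}(1-D)/D$, is infinite.

Part (a) of the theorem nevertheless applies, and the condensation is almost complete. On a bond $xy$, define

$$
a_\pm=(a_x\pm a_y)/\sqrt2,\qquad n_\pm=a_\pm^\dagger a_\pm,\qquad\Sigma=n_x+n_y,\qquad J=i(a_x^\dagger a_y-a_y^\dagger a_x).
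$$

Using Eq. (11) and $\sum_j|\zeta_j|^4=1+\lambda^2/4$, we find

$$
2N_b^2H=\sum_{\rm bonds}\big[(\Sigma-2\bar n-1)^2+J^2+\lambda^2n_-(n_--1)\big]+{\rm const}.\tag{13}
$$

Comparison with the coherent state bounds the expectation of each of these nonnegative terms by $C\rho$ at $T=0$. Furthermore,

$$
(n_x-n_y)^2=(a_+^\dagger a_-+a_-^\dagger a_+)^2\le4n_+n_-+2\Sigma\le4\Sigma(n_-+1).
$$

The Cauchy-Schwarz inequality then gives $\langle(n_x-\bar n)^2\rangle\le C\rho^{3/2}$. By Eq. (8), $n_0/n_{\rm tot}\ge1-C/\sqrt\rho$. In this model, the additional zero mode signals a failure of the quadratic approximation, while the condensate survives.

## VI. Discussion

We have proved that on-site repulsion alone can produce a Bose-Einstein condensate in an exactly flat band. The sufficient condition can be read off from the CLSs, which turns the design principle of Ref. [7] into a guarantee for this class of models. For $d\ge3$, the condensate persists at least up to $k_BT=cU\rho^2/\ln\rho$, a scale set entirely by the interaction. Our examples are consistent with the results of Ref. [7] within Bogoliubov theory, but show that the quadratic Hamiltonian cannot by itself decide whether the system condenses.

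The theorem concerns the grand-canonical state of the projected model, so the gap is sent to infinity before the volume. It does not cover the kagome and Tasaki models of Ref. [7], whose CLSs are not orthogonal. We have also not optimized the threshold $\rho_0$. Extending the argument to a finite gap or to nonorthogonal CLSs would require control of worldline weights that are not positive.

---

# Supplemental material

We prove Eqs. (5) and (6). We work at $T=1/\beta>0$. For $d=2$, we take $T$ sufficiently small at fixed $L$. The constants do not depend on $T$ or $L$, so the results at $T=0$ follow by taking the limit.

Distances between cells are measured in the maximum norm on the torus. Fix an integer $r\ge1$ such that CLSs more than $r$ apart have disjoint supports. We use three terms:

* A set of cells is *sparse* if all its mutual distances exceed $5r$.
* A *step* is an ordered pair of nearest-neighbor cells.
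* Two steps are *close* if their initial cells are at most $10r$ apart.

## S1. Free-energy cost of large and small occupations

In this section, $\langle\cdot\rangle$ refers to an arbitrary flat-band state $\Gamma$ with bounded particle number. The Cauchy-Schwarz inequality gives

$$
|\langle a_x^\dagger a_y^\dagger a_{x'}a_{y'}\rangle|\le\big(\langle n_x^2\rangle\langle n_y^2\rangle\langle n_{x'}^2\rangle\langle n_{y'}^2\rangle\big)^{1/4}.\tag{S1}
$$

In the full Fock space, the number of particles on the support of $\nu_x$ commutes with $n_x$ and is at least $n_x$. Since $\hat n_j^2\le2\hat n_j(\hat n_j-1)+1$, it follows that

$$
\langle n_x^2\rangle\le C+C\sum_{j\in{\rm supp}\,\nu_x}\langle B_j^{\dagger2}B_j^2\rangle .\tag{S2}
$$

In particular, $e^{-\beta H}$ has a finite trace. We add a constant to $H$ so that ${\rm Tr}\,e^{-\beta H}=1$. The variational principle then reads

$$
\mathcal F(\Gamma):={\rm Tr}\,\Gamma H-TS(\Gamma)\ge0 .
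$$

We will trace out cells and reset them to a fixed occupation. By subadditivity, this lowers the entropy by at most $1+\ln(1+\langle n_x\rangle)$ for each cell $x$ that is reset.

**Lemma 1.** *Let $\rho\ge3$ and $T\le\rho^2/\ln\rho$. For every set $X$ of cells,*

$$
\sum_{x\in X}\langle n_x^2\rangle\le C\big(\mathcal F(\Gamma)+\rho^2|X|\big).
$$

*Proof.* Let $X_i$ consist of the cells within distance $ir$ of $X$, and set $F_i=\sum_{x\in X_i}\langle n_x^2\rangle$. Reset all cells of $X_i$ to the vacuum. The free energy changes in three ways.

1. The interaction energy on the supports of these CLSs was at least $cF_i-C|X_i|$, by Eq. (S2).
2. After the reset, this energy involves only cells in $X_{i+1}\setminus X_i$. It is at most $C(F_{i+1}-F_i)$, by Eq. (S1).
3. The chemical-potential and entropy terms increase by at most $\sum_{x\in X_i}(2\rho\langle n_x\rangle+2\rho^2)\le\frac c2F_i+C\rho^2|X_i|$.

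The new free energy is nonnegative. For some constant $C_1$, we therefore have

$$
F_i\le C_1\big(F_{i+1}-F_i+\mathcal F(\Gamma)+\rho^2|X_i|\big).
$$

Equivalently, $F_i\le\vartheta\,(F_{i+1}+\mathcal F(\Gamma)+\rho^2|X_i|)$ with $\vartheta=C_1/(1+C_1)<1$. The sequence $F_i$ is bounded on the finite torus, and $|X_i|\le(2ir+1)^d|X|$. Iterating from $i=0$ proves the lemma. ∎

Applying Lemma 1 to particle-number truncations of the Gibbs state, for which $\mathcal F\to0$, proves the first bound in Eq. (5).

**Lemma 2.** *There is a constant $0<\eta\le1/9$ with the following property. Let $\rho\ge1/\eta$ and $T\le\eta\rho^2/\ln\rho$, and let $X$ be sparse. If $\Gamma$ has nonnegative entries and is supported on configurations with $n_x\le3\eta\rho$ for all $x\in X$, then*

$$
\mathcal F(\Gamma)\ge\eta\rho^2|X| .
$$

*Proof.* Suppose that $\mathcal F(\Gamma)<\eta\rho^2|X|$. The constants in this proof do not depend on $\eta$. For a lattice vector $u$, let

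$$
\phi_u=\frac1{\rho^2|X|}\sum_{x\in X}\langle n_{x+u}^2\rangle .
$$

Lemma 1 gives $\phi_u\le C$ for all $u$, and by assumption $\phi_0\le9\eta^2\le\eta$. By Eq. (S1) and Hölder's inequality, a normal-ordered quartic monomial with offsets $u_1,\dots,u_4$, averaged over $x\in X$, has expectation at most $\rho^2(\phi_{u_1}\cdots\phi_{u_4})^{1/4}$. This expectation is also nonnegative, because $\Gamma$ has nonnegative entries.

We first show that a small occupation spreads to neighboring cells. Let $u,u'$ be nearest neighbors with $|u|,|u'|\le r$, and suppose $\phi_u\le s$ for some $s\in[\eta,1]$. For every $x\in X$, rotate the modes $z=x+u$ and $z'=x+u'$:

$$
a_z\to a_z\cos t+a_{z'}\sin t,\qquad a_{z'}\to a_{z'}\cos t-a_z\sin t .
$$

This preserves the entropy and the particle number. No monomial of $H$ meets two of the rotated pairs.

Consider the energy change at first order in $t$. Monomials that contain the index $z$ contribute at most $Cs^{1/4}\rho^2|X|$. All others arise from terms of $H$ with exactly one index $z$, whose coefficients are nonpositive by (S). They include $V_{zz',z'z'}\,n_{z'}(n_{z'}-1)$, whose coefficient is strictly negative by (M). Since the rotated state has nonnegative free energy,

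$$
0\le\eta+t\,\big(Cs^{1/4}-c\,\phi_{u'}+C\rho^{-2}\big)+Ct^2\qquad(0\le t\le1).
$$

Choosing $t=\sqrt s$ gives $\phi_{u'}\le Cs^{1/4}$. After at most $dr$ repetitions, we obtain a bound on $\max_{|u|\le r}\phi_u$ that depends only on $\eta$ and vanishes as $\eta\to0$.

Now reset every $x\in X$ to the occupation $k_0=\lfloor\rho/V_{xx,xx}\rfloor$, noting that $0<V_{xx,xx}\le1$. The terms of $H$ that involve $x$ become

$$
\tfrac12V_{xx,xx}k_0(k_0-1)-\rho k_0+2k_0\sum_{y,y'\ne x}V_{xy,xy'}\langle a_y^\dagger a_{y'}\rangle .
$$

The first two terms sum to at most $-\rho^2/4$. Averaged over $X$, the last is at most $C\rho^2\max_{|u|\le r}\phi_u^{1/2}$. Before the reset, the terms involving $x$ had an average magnitude of at most $C\eta^{1/4}\rho^2$. The entropy term costs at most $C\eta\rho^2$ per cell. For small enough $\eta$, the new state therefore has negative free energy, which is impossible. ∎

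We fix this value of $\eta$ from now on.

## S2. Random routes

A *route* is a nearest-neighbor walk, written as its sequence of steps $\gamma=(\gamma_1,\dots,\gamma_m)$. The following construction adapts the multiscale walk of Ref. [13].

**Lemma 3.** *Let $d\ge2$ and $x\ne y$. There are a length $m$ and a probability distribution on routes of $m$ steps from $x$ to $y$ with two properties.*

*(i) For independent routes $\gamma,\gamma'$, let $I$ count the indices $i$ for which $\gamma_i$ and $\gamma_i'$ are close. Then $\mathbb E(1+s)^I\le1+Cs$ for $0\le s\le c$.*

*(ii) If $d\ge3$, there is a constant $p_0\ge2$ such that $\gamma_i$ and $\gamma'_{i'}$ are never close when $|i-i'|\ge p_0$. This also holds for $\gamma'=\gamma$.*

*Proof.* Represent $y-x$ by a vector of maximum norm $l\le L/2$. Order the coordinates so that the first attains this norm. Let $\xi_{\kappa,i}$ be independent vectors, uniform on the unit square in the last two coordinates and zero in the others. For integers $0\le t\le l$, define

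$$
Z(t)=\sum_{t'=0}^{t-1}\sum_{\kappa\ge0}2^{-\kappa/4}\,\xi_{\kappa,\lfloor t'/2^\kappa\rfloor},\qquad
P(t)=x+2\Big\lfloor\frac{t\,(y-x)}{2l}+Z\big(\min(t,l-t)\big)\Big\rfloor ,
$$

with the floor taken componentwise.

The increments of $P$ are bounded and have even components. We can thus join consecutive points by walks of one fixed even length, padding with back-and-forth steps. The resulting walk starts at $P(0)=x$, and at most $d$ further deterministic steps lead from $P(l)$ to $y$.

For $d\ge3$, the first coordinate of $P(t)$ is within $2$ of $x_1\pm t$, with a fixed sign. Since $t\le L/2$, this proves (ii).

Let $E_t$ be the event that $2Z(t)-2Z'(t)$ lies within a sufficiently large constant distance of $L\mathbb Z^d$. Then $I\le C(1+I_0)$, where $I_0=\sum_{t=1}^l\mathbf 1_{E_t}$.

Suppose $2^{\kappa+1}\le t-t'<2^{\kappa+2}$. The interval $[t',t)$ then contains a complete block $[i2^\kappa,(i+1)2^\kappa)$. The variable $\xi_{\kappa,i}$ does not affect $E_1,\dots,E_{t'}$, and it enters $2Z(t)$ with coefficient $2\cdot2^{3\kappa/4}\le L$. Conditioning on all other variables gives

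$$
{\rm Prob}\big(E_t\mid \mathbf 1_{E_1},\dots,\mathbf 1_{E_{t'}}\big)\le C\,2^{-3\kappa/2}\le C(t-t')^{-3/2}.
$$

The last bound holds trivially for $t-t'=1$, and it is summable in $t$. Hence

$$
\mathbb E(1+s)^{I_0}=\sum_{n\ge0}s^n\sum_{t_1<\dots<t_n}{\rm Prob}(E_{t_1}\cap\dots\cap E_{t_n})\le\sum_{n\ge0}(Cs)^n .
$$

Together with $I\le C(1+I_0)$, this proves (i). ∎

For $d=2$, we set $p_0=2$.

## S3. Worldline representation

Write $H=W(n)-\sum_\sigma A_\sigma$. Here $W$ is the diagonal part, a quadratic polynomial in the occupations. Each *move* $A_\sigma$ is one of the off-diagonal monomials of Eq. (1), and has a positive coefficient by (S).

The amplitude $\alpha_\sigma(n)$ of a move on the configuration $n$ is its coefficient times four factors of the form $(n_z+i)_+^{1/2}$, with integers $|i|\le2$. Amplitudes are therefore nondecreasing in every occupation, and nonzero amplitudes are at least $c$.

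A *history* $\omega$ on a time window $[0,\tau]$ consists of an initial configuration and a finite list of moves with their times. Its weight is

$$
w(\omega)=e^{-\int_0^\tau W(n(t))\,dt}\prod_{\rm moves}\alpha_\sigma(n(t^-)),
$$

and we set $w=0$ if an occupation is ever negative. The symbol $\int d\omega$ sums over configurations and moves and integrates over the ordered times.

For a function $F\ge0$ of the history, let $\mathbb T[F]$ be the matrix whose $(n',n)$ entry is $\int d\omega\,w(\omega)F(\omega)$ over histories from $n$ to $n'$. The Dyson series gives $\mathbb T[1]=e^{-\tau H}$.

We divide $[0,\beta]$ into an even number $p$ of windows, and set

$$
\tau=\beta/p,\qquad M=\tau\rho^2 .
$$

We use the Schatten norm $\|A\|_p^p={\rm Tr}(A^\dagger A)^{p/2}$. Since $p$ is even, this norm is monotone in the entries of a nonnegative matrix. Our normalization gives $\|e^{-\tau H}\|_p=1$.

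For a step $f$, let $K_f$ count the moves whose monomial contains a cell of $f$. Let $n_f$ be the total occupation within distance $r$ of the cells of $f$. Define

$$
Y_f=K_f+\int_0^\tau n_f(t)^2\,dt,\qquad
\chi_x=\mathbf 1\{n_x(t)\le3\eta\rho\text{ throughout the window}\}.
$$

**Lemma 4.** *There is a constant $0<\theta\le1$ with the following property. Let $\rho$ and $T$ be as in Lemma 2, let $X$ be sparse, and let $\mathcal S$ be a set of steps, no two of which are close. Then*

$$
\Big\|\mathbb T\Big[\prod_{f\in\mathcal S}e^{\theta Y_f}\prod_{x\in X}\chi_x\Big]\Big\|_p\le e^{(|\mathcal S|-\eta|X|)M/2}.
$$

*Proof.* Call the two products $F_1$ and $F_2$. We have $\mathbb T[F_1^2]=e^{-\tau(H-O)}$, with the Hermitian operator

$$
O=\sum_{f\in\mathcal S}\Big[(e^{2\theta}-1)\sum_{\sigma\text{ meeting }f}A_\sigma+2\theta n_f^2\Big].
$$

By Eq. (S1) and Lemma 1, ${\rm Tr}\,\Gamma O\le C\theta(\mathcal F(\Gamma)+\rho^2|\mathcal S|)$. Choose $\theta$ so that $C\theta\le1$. The variational principle, with a particle-number cutoff that is then removed, gives ${\rm Tr}\,e^{-\beta(H-O)}\le e^{\beta\rho^2|\mathcal S|}$. Thus $\|\mathbb T[F_1^2]\|_p\le e^{M|\mathcal S|}$.

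Next, let $H_X$ be the compression of $H$ to configurations with $n_x\le3\eta\rho$ on $X$. The matrix $\mathbb T[F_2^2]$ equals $e^{-\tau H_X}$ on these configurations and vanishes elsewhere. The truncated Gibbs states of $H_X$ have nonnegative entries, so Lemma 2 applies to them. This gives $\|\mathbb T[F_2^2]\|_p\le e^{-\eta M|X|}$.

Finally, use $2F_1F_2\le sF_1^2+F_2^2/s$ and optimize over $s>0$. ∎

We now take $p$ to be the smallest even integer that is at least $\max\{p_0,\,3\beta\rho/(\theta\eta)\}$. If $\rho_0$ is large and the constant in $T\le c\rho^2/\ln\rho$ is small, then

$$
1\le M\le\frac{\theta\eta\rho}3,\qquad\frac1M\le C\epsilon,\qquad\rho^9e^{-\eta M/2}\le\frac1M .\tag{S3}
$$

If $\theta Y_f\le3M$, at most $\eta\rho$ moves meet $f$, and each changes an occupation by at most two. For a cell $x$ of $f$, it follows that

$$
n_x(t)<\eta\rho\text{ for some }t\quad\Longrightarrow\quad\theta Y_f>3M\ \text{ or }\ \chi_x=1 .\tag{S4}
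$$

Hölder's inequality and Lemma 4 then give

$$
{\rm Prob}(n_x<\eta\rho)\le\big\|\mathbb T[e^{\theta Y_f-3M}+\chi_x]\big\|_p\le2e^{-\eta M/2}\le C\epsilon .
$$

This completes the proof of Eq. (5).

## S4. Inserting a cluster

Fix $k\in\{2,3\}$. A *cluster* on the step $f=(z,z')$ is a history that starts with $k$ particles at $z$ and none elsewhere, and has moves at times $t_1<\dots<t_k$. The first move is $a_{z'}^\dagger a_z^\dagger a_z^2$, and the others are $a_{z'}^{\dagger2}a_{z'}a_z$. These moves occur in $H$ by (M), and their amplitudes are nonzero because $k\ge2$. A *random cluster* has uniformly distributed ordered times, with density $k!/\tau^k$.

Histories are added by adding their occupations and merging their lists of moves. For a cluster $g$, monotonicity of the amplitudes shows that $w(\omega)>0$ implies $w(\omega+g)>0$. This would fail for a single inserted particle.

For $w(\omega)>0$, define

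$$
\ell_f(\omega)=\frac{k!}{\tau^k}\sum_h\frac{w(\omega-h)}{w(\omega)},\tag{S5}
$$

where $h$ runs over the clusters on $f$ whose moves occur in $\omega$ at the same times. Integrating separately over the times of $h$ gives, for any $F\ge0$,

$$
\int d\omega\,w(\omega)\,\ell_f(\omega)F(\omega)=\int d\omega\,w(\omega)\,\mathbb E_gF(\omega+g),\tag{S6}
$$

where $g$ is a random cluster on $f$. In particular, if adding a cluster on $f$ does not change $F$, then

$$
\mathbb T[\ell_fF]=v_{z'}^k\,\mathbb T[F]\,v_z^{\dagger k},\qquad\text{so}\qquad\|\mathbb T[\ell_fF]\|_p\le\|\mathbb T[F]\|_p .\tag{S7}
$$

The functions $\ell_f$, $Y_f$, $\chi_z$ and $\chi_{z'}$ depend only on the moves meeting $f$ and on the occupations within distance $r$ of $f$. They are unchanged when a cluster is added on a step that is not close to $f$. For close steps we use the following bound.

**Lemma 5.** *Let $w(\omega)>0$, and let $g$ be a cluster on any step. For $f=(z,z')$,*

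$$
\ell_f(\omega+g)\le\Big(1+\frac CM\Big)\ell_f(\omega)+\frac CM+C\rho^9\big(e^{\theta Y_f-2M}+\chi_z+\chi_{z'}\big),
$$

*where $Y_f$ and $\chi$ are evaluated on $\omega$.*

*Proof.* Removing a cluster $h$ on $f$ from $\omega+g$ cannot increase the amplitudes of the remaining moves. It lowers $W$ by at most $C(1+n_f)$. Since $\int_0^\tau n_f\,dt\le\sqrt{\tau Y_f}$ and $\tau\le1$,

$$
\frac{w(\omega+g-h)}{w(\omega+g)}\le Ce^{C\sqrt{\tau Y_f}}\prod_{\text{moves of }h}\alpha_\sigma^{-1},\tag{S8}
$$

with the amplitudes evaluated in $\omega+g$. There are at most $(K_f+3)^k$ choices of $h$, and $\tau^{-k}\le\rho^6$. Therefore

$$
\ell_f(\omega+g)\le C\rho^6(Y_f+3)^3e^{C\sqrt{\tau Y_f}} .\tag{S9}
$$

We distinguish three cases.

*Case 1: $\theta Y_f>3M$.* The right side of Eq. (S9) is at most $C\rho^6e^{\theta Y_f/3}\le C\rho^6e^{\theta Y_f-2M}$.

In the other two cases $\theta Y_f\le3M$. By Eq. (S3), this implies $Y_f\le\rho$ and $\tau Y_f\le1$.

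*Case 2: $n_z$ or $n_{z'}$ falls below $\eta\rho$ at some time.* Then $\chi_z+\chi_{z'}\ge1$ by Eq. (S4), and the right side of Eq. (S9) is at most $C\rho^9$.

*Case 3: $n_z,n_{z'}\ge\eta\rho$ throughout.* Every move of $h$ now has amplitude at least $c\rho^2$. At most $CM^{k-1}$ clusters $h$ share a move with $g$. By Eq. (S8), their total contribution to $\ell_f(\omega+g)$ is at most

$$
C\tau^{-k}M^{k-1}\rho^{-2k}=C/M .
$$

Every other $h$ also appears in $\ell_f(\omega)$, with $w(\omega-h)>0$. The ratio of its two contributions is

$$
\frac{w(\omega+g-h)\,w(\omega)}{w(\omega+g)\,w(\omega-h)} .\tag{S10}
$$

Because $W$ is quadratic, its mixed second difference is bounded by a constant. The diagonal part of this ratio is thus at most $e^{C\tau}$. The moves of $g$ and of $h$ contribute factors at most $1$, by monotonicity.

For each remaining move, consider one factor $\sqrt b$ of its amplitude in $\omega$. Let $b_g,b_h\le3$ be the occupations of the corresponding cell in $g$ and $h$. This factor contributes

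$$
\left[\frac{(b+b_g-b_h)\,b}{(b+b_g)(b-b_h)}\right]^{1/2}=\left[1+\frac{b_gb_h}{(b+b_g)(b-b_h)}\right]^{1/2}.
$$

This equals $1$ unless the cell is $z$ or $z'$, in which case it is at most $1+C/\rho^2$. The ratio (S10) is therefore at most

$$
e^{C\tau+CK_f/\rho^2}\le e^{CM/\rho^2}\le1+C/M,
$$

where we used $M\le\rho$. Summing over $h$ completes the proof. ∎

## S5. Long-range coherence of clusters

Fix $x\ne y$. Sample a periodic history on $[0,\beta]$ with probability $w(\omega)\,d\omega$, and regard it as a sequence of $p$ windows. Independently, sample a route $\gamma$ from Lemma 3. For each $i$, add an independent random cluster $g_i$ on the step $\gamma_i$ in window $i\bmod p$. Call the resulting sequence of windows $\omega'$.

Steps with different indices that fall in the same window are never close, even if they belong to different routes. For $d\ge3$, this follows from Lemma 3(ii) and $p\ge p_0$. For $d=2$, it holds once $T$ is small enough that $p\ge m$.

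**Second-moment inequality.** Consecutive windows of $\omega'$ match, with two exceptions. At time $0$, $k$ particles appear at $x$. At the time $t\in(0,\beta]$ with $t\equiv m\tau\pmod\beta$, $k$ particles disappear at $y$. These conditions do not depend on the route, and they are equivalent to the periodicity of $\omega$. The total weight of all histories that satisfy them is

$$
G={\rm Tr}\big(e^{-(\beta-t)H}\,v_y^{\dagger k}\,e^{-tH}\,v_x^k\big).
$$

Applying Eq. (S6) once for each step shows that $\omega'$ has the probability density $w\mathcal L$ on this set, where

$$
\mathcal L(\omega')=\mathbb E_{\gamma'}\prod_{i=1}^m\ell_{\gamma_i'}(\omega') .
$$

Each factor is evaluated in its own window. The Cauchy-Schwarz inequality gives

$$
1=\Big(\int w\mathcal L\Big)^2\le\int w\int w\mathcal L^2=G\;\mathbb E\,\mathcal L(\omega').\tag{S11}
$$

**Bound on $\mathbb E\mathcal L$.** Fix $\gamma$, $\gamma'$ and the times of the clusters $g_i$. Only $g_i$ can affect $\ell_{\gamma_i'}$. The average over $\omega$ is therefore the trace of the time-ordered product of the $p$ matrices

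$$
\mathbb T_q=\mathbb T\Big[\prod_{i\equiv q\ ({\rm mod}\ p)}\ell_{\gamma_i'}(\,\cdot+g_i)\Big],\qquad q=1,\dots,p .
$$

If $\gamma_i$ and $\gamma_i'$ are not close, $g_i$ can be dropped. Let $I_q$ be the number of remaining indices in window $q$. For each of them, apply Lemma 5, and expand the product.

In every resulting term, the factors belong to steps that are not close to one another. We can thus remove the factors $\ell_f$ one at a time by Eq. (S7), and bound what remains by Lemma 4. Summing the terms and using Eq. (S3), we obtain

$$
\|\mathbb T_q\|_p\le\Big[1+\frac CM+C\rho^9\big(e^{-3M/2}+2e^{-\eta M/2}\big)\Big]^{I_q}\le\Big(1+\frac CM\Big)^{I_q}.
$$

Hölder's inequality bounds the trace by $\prod_q\|\mathbb T_q\|_p\le(1+C/M)^I$. Averaging over the two routes with Lemma 3(i) gives $\mathbb E\mathcal L\le1+C/M$. By Eq. (S11),

$$
G\ge1-C\epsilon .\tag{S12}
$$

**Passage to equal times.** The sesquilinear form

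$$
(O,O')_t={\rm Tr}\big(e^{-(\beta-t)H}O^\dagger e^{-tH}O'\big)
$$

is positive semidefinite, and $G=(v_y^k,v_x^k)_t$ is real. For $O=v_x^k+v_y^k$, we therefore have $4G\le(O,O)_t$.

In the eigenbasis of $H$, $(O,O)_t$ is a sum of exponentials in $t$ with nonnegative coefficients. It is thus convex, and bounded by the larger of its endpoint values $\langle O^\dagger O\rangle$ and $\langle OO^\dagger\rangle$. Since $v_x$ and $v_y$ are isometries acting on different modes, $OO^\dagger\le O^\dagger O$. It follows that

$$
4G\le\langle O^\dagger O\rangle=4-\|v_x^k-v_y^k\|^2 .
$$

Together with Eq. (S12), this proves Eq. (6) and completes the proof of the theorem. ∎
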